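\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Amin}{\mathcal{A}}
\newcommand{\Bmin}{\mathcal{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal regularity of limit shapes in continuous FPP]{Optimal regularity of limit shapes in continuous first passage percolation models}
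\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakhtin and Dow proved that random Riemannian metrics satisfying a shear condition have differentiable limit shapes. We show that the limit shapes in their class are exactly the symmetric convex bodies with $C^{1,1}$ boundary. Even for smooth metrics in this class with finite range of dependence, positive curvature can fail in dimension $d\ge2$, strict convexity in $d\ge3$, and $C^2$ regularity in $d\ge4$. The shear condition cannot be replaced by finite range of dependence: for $k\ge2$ and $d\ge k+5$, we construct a stationary, uniformly elliptic, finitely dependent $C^k$ metric on $\R^d$ whose limit shape has a corner.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper has two goals. One is to find the exact regularity of limit shapes in the continuous first passage percolation (FPP) models of Bakhtin and Dow~\cite{BD}. The other is to decide whether their differentiability theorem holds for all environments with finite range of dependence.

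In these models, a path $\gamma$ in $\R^d$, $d\ge 2$, has a random action $A_\omega(\gamma)$, and $\Amin_\omega(x,y)$ is the least action of a path from $x$ to $y$. The subadditive ergodic theorem produces the shape function and the limit shape,
\begin{equation}\label{eq:shape}
\Lambda(v)=\lim_{T\to\infty}\frac1T\Amin_\omega(0,Tv),\qquad E_\Lambda=\{v:\Lambda(v)\le1\}.
\end{equation}
Both are deterministic and convex. When correlations decay fast, the boundary of $E_\Lambda$ is generally expected to be differentiable and strictly convex, and positive curvature is a standard hypothesis in the study of geodesics; see \cite{New,ADH} and the introduction of~\cite{BD}.

On the lattice, H\"aggstr\"om and Meester~\cite{HM} realized every convex body with the necessary symmetries as the limit shape of a stationary model with long range dependence. Durrett and Liggett~\cite{DL} found flat edges for i.i.d.\ weights with a large atom at the bottom of the support. In the positive direction, the preprint~\cite{OAI} gives differentiability for planar FPP with Gamma weights and strict convexity for exponential weights. Janjigian, Rassoul-Agha and Sepp\"al\"ainen~\cite{JRS} adapted its differentiability argument to the planar corner growth model with general i.i.d.\ weights.

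In continuous space, LaGatta and Wehr~\cite{LW} proved a shape theorem for Riemannian metrics with finite range of dependence. Bakhtin and Dow \cite{BD1,BD2,BD} obtained $C^1$ regularity of $\Lambda$ by coupling the environment smoothly with its images under shears. Bakhtin and Edidin~\cite{BE} extended this conclusion to directed Poissonian models with piecewise smooth Lagrangians. Our results can be summarized as follows.

\begin{theorem}\label{thm:informal}
\begin{enumerate}[label=\rm(\arabic*)]
\item For the Riemannian and broken line models of \cite{BD}, the boundary of the limit shape is $C^{1,1}$. Conversely, every symmetric convex body with $C^{1,1}$ boundary is the limit shape of one of these Riemannian models.
\item Among these models there are $C^\infty$ metrics with finite range of dependence whose limit shape has a point of zero curvature ($d=2$), has a flat facet ($d\ge3$), or is not $C^2$ ($d\ge4$).
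\item For $k\ge2$ and $d\ge k+5$, there is a stationary, uniformly elliptic $C^k$ metric with finite range of dependence whose limit shape has a corner.
\end{enumerate}
\end{theorem}

Thus $C^{1,1}$ is the optimal conclusion in the main theorem of \cite{BD}. Moreover, by part~(3), that theorem becomes false if the shear hypothesis is replaced by finite range of dependence.

The $C^{1,1}$ bound is a short refinement of the argument of \cite{BD}, and most of our work goes into the constructions. The converse in (1) uses long highways, an idea from \cite{HM}. For $d\ge3$, parts (2) and (3) use thin tubes in the spirit of Hedlund~\cite{Hed}. The tubes are joined by horseshoe maps, so that minimizers can follow any path of an oriented percolation cluster, as in \cite{DL}. The planar example has a solvable relative in Bernoulli--exponential FPP~\cite{BC}.

The corner comes from a function with an interval of critical values, a phenomenon discovered by Whitney~\cite{Whi}. For related finitely smooth examples in periodic media, see Burago, Ivanov and Kleiner~\cite{BIK} and Mather~\cite{Mat}. The new difficulty is that a finitely dependent field invariant under all translations has no grid along which such functions could be aligned. We align them by doing exact arithmetic on the positions of Poisson points. Here we borrow from Moore~\cite{Moo} the device of storing a stack in a real coordinate.

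\begin{remark}
The examples in (2) and (3) are degenerate in the same sense as that of \cite{DL}: in some directions, $\Lambda$ attains a deterministic lower bound. We do not decide whether the curvature is everywhere positive for the particular shot noise and broken line examples of \cite{BD}. We also do not know whether (3) can hold for $C^\infty$ metrics, or for $C^2$ metrics with $d\le6$.
\end{remark}

Section~\ref{sec:general} contains the general regularity criterion and its proof. The precise results for the two families of models are stated in Sections~\ref{sec:exI} and~\ref{sec:exII}, and they are proved in Sections~\ref{sec:proof-char}--\ref{sec:proof-broken}. Auxiliary notation is local to each section, and $c,C$ denote positive deterministic constants.

\section{General conditions and results}\label{sec:general}

Let the action satisfy conditions (A1)--(A5) of \cite{BD}. We need only the following consequences. For $x$ in a convex cone $\Cone$, there is a minimizer $\gamma_\omega(x)$ from $0$ to $x$. For $v\in\Cone$, the limit \eqref{eq:shape} exists a.s. The function $\Lambda$ is convex, $1$-homogeneous, and finite on the interior $\Cone^\circ$.

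Fix $v\in\Cone^\circ\setminus\{0\}$. Our first condition comes from \cite{BD}.

\begin{enumerate}[label=(B1)]
\item There are a linear hyperplane $H\not\ni v$ and $\delta>0$ such that the set $H(\delta)=\{w\in v+H:|w-v|<\delta\}$ lies in $\Cone^\circ$, and each $w\in H(\delta)$ comes with a $\Prb$-preserving map $\Xi^*_{v\to w}$ and, for every $T$, a bijection $\Xi_{v\to w}$ from paths joining $0$ to $Tv$ onto paths joining $0$ to $Tw$.
\end{enumerate}
Put $B(w,\gamma)=A_{\Xi^*_{v\to w}\omega}(\Xi_{v\to w}\gamma)$. Its minimum $\Bmin^T(w)$ over paths from $0$ to $Tv$ is attained at $\psi^T_w=\Xi_{v\to w}^{-1}\gamma_{\Xi^*_{v\to w}\omega}(Tw)$, and $\Bmin^T(w)/T\to\Lambda(w)$ a.s. The second condition is a one-sided, locally uniform version of the Hessian bound (B2) of \cite{BD}.

\begin{enumerate}[label=(B2$'$)]
\item There is a finite random variable $M$ such that, whenever $w\pm h\in H(\delta)$, a.s.
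\[
\limsup_{T\to\infty}\frac1T\big[B(w+h,\psi_w^T)+B(w-h,\psi_w^T)-2B(w,\psi_w^T)\big]\le M|h|^2.
\]
\end{enumerate}

\begin{theorem}\label{thm:general}
Under {\rm(B1)} and {\rm(B2$'$)}, $\Lambda$ is $C^{1,1}$ in a neighborhood of $v$.
\end{theorem}

\begin{proof}
Choose $K$ with $\Prb\{M\le K\}>0$. Since $\Bmin^T(w\pm h)\le B(w\pm h,\psi^T_w)$ and $\Lambda$ is convex and deterministic,
\[
0\le\Lambda(w+h)+\Lambda(w-h)-2\Lambda(w)\le K|h|^2,\qquad w\pm h\in H(\delta).
\]
Mollifications of $\Lambda|_{H(\delta)}$ therefore have Hessians between $0$ and $KI$, so $\Lambda|_{H(\delta)}$ is $C^{1,1}$. Near $v$ we have $\Lambda(x)=s(x)\Lambda(x/s(x))$, where $s$ is the linear function equal to $1$ on $v+H$.
\end{proof}

\section{Example I: Riemannian first passage percolation}\label{sec:exI}

\subsection{General setup}
Let $g$ be a random $C^2$ Riemannian metric on $\R^d$, and let $A(\gamma)=\int\sqrt{g_{\gamma_s}(\dot\gamma_s,\dot\gamma_s)}\,ds$. For $v\ne0$, take $H=v^\perp$ and
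\[
\Xi_{v\to w}x=x+\frac{\langle v,x\rangle}{|v|^2}(w-v),\qquad w\in v+H.
\]
These shears preserve volume. The conditions of \cite{BD} are the following.

\begin{enumerate}[label=(C\arabic*)]
\item $g$ is stationary under an ergodic $\Prb$-preserving action of $\R^d$.
\item For each $v\ne0$, there are $\Prb$-preserving maps $(\Xi^*_{v\to w})_{w\in v+H}$ with $\Xi^*_{v\to v}=\mathrm{id}$, a number $\delta>0$ and a random field $Y$ such that $g^{w,v}_x=g_{\Xi_{v\to w}x,\,\Xi^*_{v\to w}\omega}$ and its first two derivatives in $w\in H(\delta)$ are bounded by $Y(x)$. The field $Y$ is $\Z^d$-stationary, has finite range of dependence, and satisfies $\E\sup_{[0,1]^d}Y^\beta<\infty$ for some $\beta>4d$.
\item $g\ge cI$ everywhere.
\end{enumerate}
Under these conditions, \cite[Theorem 3.1]{BD} gives (A1)--(A5) and (B1) with $\Cone=\R^d$, and shows that $\Lambda$ is a norm of class $C^1$ away from $0$.

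\begin{theorem}\label{thm:char}
A set $E\subset\R^d$ is the limit shape of a metric satisfying {\rm(C1)--(C3)} if and only if $E$ is a convex body, $E=-E$, and $\partial E$ is $C^{1,1}$. The metric can be chosen to be $C^\infty$ and bounded together with each of its derivatives.
\end{theorem}

\begin{remark}
The Gauss map of such a body is Lipschitz and onto. By the area formula, under (C1)--(C3) all principal curvatures of $\partial E_\Lambda$ are positive and finite on a set of positive surface measure.
\end{remark}

\subsection{Metrics with finite range of dependence}
Let $\omega$ be a homogeneous Poisson process in $\R^d$ with i.i.d.\ marks from a finite set. We call $g$ \emph{local} if $cI\le g\le CI$ and $g_x=\Phi(\omega-x)$, where $\Phi$ is measurable and depends only on the marked points in a fixed ball. A local metric has finite range of dependence and satisfies (C1) and (C3). Since $\Amin$ is uniformly Lipschitz, the limit \eqref{eq:shape} exists a.s., locally uniformly in $v$.

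We call $g$ \emph{smoothly local} if, in addition, on configurations of $n$ points $\Phi$ is a $C^\infty$ function of their positions, with derivatives of each order bounded by a polynomial in $n$. Such a metric is $C^\infty$ and satisfies (C2). Indeed, let $\Xi^*_{v\to w}$ shear the points. Then $g^{w,v}_x=\Phi(\Xi_{v\to w}(\omega-x))$, and one can take for $Y(x)$ a polynomial in the number of points within a fixed distance of $x$.

We write vectors as $(t,X)\in\R\times\R^{d-1}$ and denote by $e_1,e_2,\dots$ the basis of $\R^{d-1}$.

\begin{theorem}\label{thm:smooth}
Each of the following holds for some smoothly local metric.
\begin{enumerate}[label=\rm(\alph*)]
\item For $d=2$: $\Lambda(1,h)=1+o(h^2)$ as $h\to0$.
\item For any $d\ge3$: $\Lambda(1,u)=1$ whenever $|u|\le1/2$.
\item For any $d\ge4$: $\Lambda(1,he_2)=1$ for $-1/2\le h\le0$, and $\Lambda(1,he_2)\ge1+ch^2$ for small $h>0$. In particular, $\Lambda$ is not twice differentiable at $(1,0)$.
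\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:corner}
Let $k\ge2$ and $d\ge k+5$. There is a local $C^k$ metric, with derivatives up to order $k$ bounded by a deterministic constant, such that
\[
\Lambda(1,0)=1,\qquad \Lambda(1,he_2)\ge1+c\max(h,0),\quad h\in\R.
\]
In particular, $\Lambda$ is not differentiable at $(1,0)$.
\end{theorem}

\section{Example II: Broken line Poisson FPP}\label{sec:exII}

Let $\omega$ be a Poisson process of unit intensity in $\R^d$. Let $L\in C^2(\R^d)$ be convex, even and superlinear, with $L(0)=0$ and $L(y)\ge c|y|^2$ for $|y|\le1$. These are conditions (D1)--(D4) of \cite{BD}. A finite sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ has action
\[
A_\omega(\gamma)=\sum_{i=0}^{n-1}\Big[L(\gamma_{i+1}-\gamma_i)+\tfrac12\one_{\gamma_i\notin\omega}+\tfrac12\one_{\gamma_{i+1}\notin\omega}\Big].
\]

\begin{theorem}\label{thm:broken}
The limit shape of this model has a $C^{1,1}$ boundary.
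\end{theorem}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:proof-char}

\subsection{Checking condition (B2$'$)}
Put $G^w_x(p)=g^{w,v}_x(\Xi_{v\to w}p,\Xi_{v\to w}p)$, so that $B(w,\gamma)$ is the $G^w$-length of $\gamma$. For $w\in H(\delta)$ and $|p|=1$, we have $G^w_x(p)\ge c$, while $G^w_x(p)$ and its first two derivatives in $w$ are bounded by $CY(x)$. By concavity of the square root,
\[
\sqrt{G_x^{w+h}(p)}+\sqrt{G_x^{w-h}(p)}\le2\sqrt{G_x^w(p)+CY(x)|h|^2}\le2\sqrt{G_x^w(p)}+C'Y(x)|h|^2.
\]
Let $Y_j$ be the supremum of $Y$ over the cube $j+[0,1]^d$, $j\in\Z^d$. Let $S_T$ be the set of indices of cubes met by $\psi^T_w$. Then $|S_T|\le C(1+\Bmin^T(w))$. Between its first and last visits to a cube, $\psi^T_w$ costs no more than a straight segment, so its Euclidean length in that cube is at most $CY_j^{1/2}$. Hence the bracket in (B2$'$) is at most $C|h|^2\sum_{j\in S_T}Y_j^{3/2}$.

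We use the lattice animal bound of \cite{Mar} in the form of \cite[Proposition 8.1]{BD}. It says that for a nonnegative stationary field on $\Z^d$ with finite range of dependence and a finite moment of order greater than $d$, the averages over finite connected sets containing $0$ (diagonal neighbors allowed) have an a.s.\ finite supremum. Let $M_0$ be this supremum for $(Y_j^{3/2})$. Then (B2$'$) holds with $M=CM_0\sup_{H(\delta)}\Lambda$. By Theorem~\ref{thm:general} and the implicit function theorem, $\partial E_\Lambda$ is $C^{1,1}$.

\subsection{Realizing a given body}
Let $E$ be a symmetric convex body with $C^{1,1}$ boundary, and let $N$ be the norm with unit ball $E$. Then $\nabla(N^2)$ is $1$-homogeneous and globally Lipschitz, say with constant $2K$. For $u\in\partial E$, put $p_u=\nabla N(u)$ and
\[
q_u(x)=\langle p_u,x\rangle^2+K\,|x-\langle p_u,x\rangle u|^2 .
\]
This quadratic form is continuous in $u$, and
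\begin{equation}\label{eq:q}
q_u(u)=1,\qquad q_u\ge N^2 .
\end{equation}
To see the inequality, write $x=su+y$ with $s=\langle p_u,x\rangle$. The gradient of $N^2$ at $su$ is $2sp_u$, which is orthogonal to $y$. Hence $N^2(x)\le s^2+K|y|^2$.

Let $(y_i,z_i,s_i,u_i)$ be the points of a Poisson process on $\R^d\times\R^d\times(0,\infty)\times\partial E$ with intensity $dy\,dz\,ds\,\nu(du)$, where $\nu$ is a probability measure of full support. Write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $D_z(x)=\langle(I+zz^\top)^{-1}x,x\rangle$, and set
\[
W_i(x)=\frac{\langle z_i\rangle^{1/4}}{(1+s_i\langle z_i\rangle^{d+3/2})^{2}\,(1+D_{z_i}(x-y_i))^{d}},
\qquad
g_x=\frac{\sum_iW_i(x)\,q_{u_i}}{\sum_iW_i(x)} .
\]
Since $\det(I+zz^\top)=\langle z\rangle^2$, integration in $y$ and $s$ gives
\begin{equation}\label{eq:EW}
\E\sum_iW_i(x)=C\int\langle z\rangle^{-d-1/4}\,dz<\infty .
\end{equation}
We have $|\nabla D_z|\le2\sqrt{D_z}$ and $\|\nabla^2D_z\|\le2$, so $|\partial^\alpha W_i|\le C_\alpha W_i$ for every multi-index $\alpha$. We work on the event $0<\sum_iW_i(0)<\infty$, which has full probability. There $g$ is smooth and each of its derivatives is bounded. Translations act on the $y_i$ and are mixing, which gives (C1). By \eqref{eq:q} we have $g\ge N^2$, which gives (C3) and $\Lambda\ge N$.

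For $\Xi=\Xi_{v\to w}$, let $\Xi^*$ replace each $(y_i,z_i)$ by $(\Xi y_i,\Xi z_i)$. This preserves $\Prb$. Moreover,
\[
D_{\Xi z}(\Xi x)=\langle Px,x\rangle,\qquad P=(\Xi^{-1}\Xi^{-\top}+zz^\top)^{-1}.
\]
For $w\in H(1)$ we have $\|P\|\le C$. The first two derivatives of $P$ in $w$ have the form $PQP$ with $\|Q\|\le C$, and $|Px|^2\le C\langle Px,x\rangle$. So the first two derivatives of $D_{\Xi z}(\Xi x)$ are bounded by a constant multiple of this quantity. The same is true of $\langle\Xi z\rangle$, and hence of the transformed weights. In particular, $\Xi^*$ preserves our event, and (C2) holds with a constant $Y$.

It remains to prove $\Lambda(v)\le1$ for $v\in\partial E$. Fix a small $\eps>0$. The set
\[
\{|y|\le\eps T,\ |z-Tv|\le\eps T,\ s\le\langle z\rangle^{-d-3/2},\ |u-v|\le\eps\}
\]
has intensity measure of order $T^{d-3/2}\to\infty$. For large $T$, choose a subset $R_T$ of measure $1$. With probability $e^{-1}$ it contains exactly one point $(y,z,s,u)$. Condition on this event and on this point. Its weight is at least $cT^{1/4}$ on the segment $[y,y+z]$, since $D_z(z)\le1$. The other points form a Poisson process off $R_T$. By \eqref{eq:EW}, the conditional mean of $\|g_x-q_u\|$ is at most $CT^{-1/4}$ for each $x$ on the segment. Using the path $0\to y\to y+z\to Tv$, we bound the conditional mean of $\Amin(0,Tv)/T$ by
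\[
\big(q_u(z/T)+CT^{-1/4}\big)^{1/2}+C\eps .
\]
Since $\Amin(0,Tv)/T\to\Lambda(v)$ in $L^1$ and our event has fixed probability, we can let $T\to\infty$ and then $\eps\to0$. This gives $\Lambda(v)\le q_v(v)^{1/2}=1$. \qed

\section{Proof of Theorem~\ref{thm:smooth} for \texorpdfstring{$d\ge3$}{d>2}}\label{sec:network}

We build a network of tubes in which a curve can have length equal to the increment of its $t$-coordinate. Write $X=(X_1,X_2,X')$ with $X'\in\R^{d-3}$. On the scale of the tubes, $X_1$ and $X_2$ encode the future and past route of such a curve. The coordinate $X'$ holds a state that is updated once in each tube.

\subsection{Machines}
A \emph{machine of class $C^k$}, $2\le k\le\infty$, consists of:
\begin{itemize}
\item a finite set $\Sigma$ and $C^\infty$ maps $F_\sigma:\R^{d-3}\to\R^{d-3}$, $\sigma\in\Sigma$, such that $(1-s)\,\mathrm{id}+sF_\sigma$ is a diffeomorphism for each $s\in[0,1]$;
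\item a bounded Borel map $\Gamma:[-4,4]\to\R^{d-3}$;
\item a nonnegative function $U\in C^k(\R^{d-3})$.
\end{itemize}
Put $F_{\sigma,a}(x)=F_\sigma(x)+\Gamma(a)$. The machine \emph{runs at speed} $p\in[-1,1]$ if there is a rule choosing $\sigma_n$ from $a_1,\dots,a_{n-1}$ with the following property. Whenever $|a_1+\dots+a_n-np|\le1$ for all $n$, the states
\[
x_0=0,\qquad x_n=F_{\sigma_n,a_n}(x_{n-1})
\]
all lie in $[-4,4]^{d-3}\cap\{U=0\}$. A \emph{level function with defect} $\mu\in\{0,1\}$ is a $C^1$ function $f$ such that, on each bounded set of $x$ and for all $\sigma$ and $a$,
\begin{equation}\label{eq:level}
a+f(F_{\sigma,a}x)-f(x)\le CU(x),\qquad |\nabla f(x)|^2\le C(U(x)+\mu).
\end{equation}

\begin{proposition}\label{prop:network}
For every machine of class $C^k$ there is a local $C^k$ metric, each of whose derivatives up to order $k$ is deterministically bounded, with the following properties.
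\begin{enumerate}[label=\rm(\roman*)]
\item If $U$ and $\Gamma$ are $C^\infty$, the metric is smoothly local.
\item $\Lambda(1,u)\ge1$ for all $u$. Equality holds if $|u|\le1/2$ and the machine runs at speed $u_2$.
\item If there is a level function with defect $\mu$, then for all small $\eps>0$ and all $u$,
\[
\Lambda(1,u)\ge(1+\eps u_2)(1+C\mu\eps^2)^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}{\rm(b),(c)}]
The machine with $F_\sigma=\mathrm{id}$, $\Gamma=0$ and $U=0$ runs at every speed. This gives (b).

For (c), let $\be$ be a basis vector of $\R^{d-3}$. Take $\Sigma=\{0,1\}$, $F_{\sigma,a}(x)=x-(a+\sigma)\be$ and $U=0$. The rule $\sigma_1+\dots+\sigma_n=\lfloor-np\rfloor$ shows that this machine runs at every speed $p\in[-1,0]$. Also, $f(x)=\langle x,\be\rangle$ is a level function with defect $1$. Apply (ii), and (iii) with $\eps$ a small multiple of $h$.
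\end{proof}

We now prove the proposition. Let $\omega$ have intensity $\lambda$ and uniform marks in $\Sigma$. The tubes have width of order $\rho$. We will choose $\lambda$ large and then $\rho$ small.

\subsection{Tubes}
Let
\begin{align*}
\Ww&=\{(\tau,\tau u):0.8<\tau<1.2,\ |u|<3\},\\
\Ww_0&=\{(\tau,\tau u):0.9\le\tau\le1.1,\ |u|\le2\}.
\end{align*}
An \emph{edge} is a pair $e=(\xi,\eta)$ of Poisson points $\xi=(t_\xi,X_\xi)$, $\eta=(t_\eta,X_\eta)$ with $\eta-\xi=(\tau,\tau u)\in\Ww$. Put $F_e=F_{\sigma,a}$, where $\sigma$ is the mark of $\eta$ and $a=X_{\eta,2}-X_{\xi,2}$.

Fix a smooth nondecreasing $\theta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi(s)=s\,\theta(s/\rho)$ and $\alpha_i(s)=\theta(10s-i)$ for $i=0,1,2$. Thus $\alpha_0,\alpha_1,\alpha_2$ rise from $0$ to $1$ on $[0.1,0.2]$, $[0.2,0.3]$ and $[0.3,0.4]$, respectively. Write $s=t-t_\xi$ and $\alpha_i=\alpha_i(s)$. For $q=(q_1,q_2,q')\in\R^{d-1}$, define
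\begin{align*}
m_e(t)&=\begin{cases}X_\xi+\varphi(s)u,&s\le\tau/2,\\ X_\eta-\varphi(\tau-s)u,&s\ge\tau/2,\end{cases}\\
\Psi_e(t,q)&=m_e(t)+\rho(1-\alpha_1)\,(u_1+\rho q_1,\ q_2,\ q')+\rho\alpha_1\,(q_1,\ -u_2+\rho q_2,\ F_eq').
\end{align*}
The map $(t,q)\mapsto(t,\Psi_e(t,q))$ is a diffeomorphism. The \emph{tube} of $e$ is the image of $(t_\xi-\rho,t_\eta+\rho)\times(-5,5)^{d-1}$, and its \emph{core} is the image of $[t_\xi,t_\eta]\times[-4,4]^{d-1}$. Each time slice of the tube lies within $C\rho$ of $X_\xi+su$, where $C$ depends only on the machine. Using $(t,q)$ as coordinates on the tube, define
\begin{gather*}
b=\partial_t\Psi_e,\qquad V=(1-\alpha_2)U(q')+\alpha_0U(F_eq'),\\
g^e=(1+V)\,dt^2+|dX-b\,dt|^2 .
\end{gather*}
If a level function is given, define also
\[
Z=(1-\alpha_1)\big(X_{\xi,2}+f(q')\big)+\alpha_1\big(X_{\eta,2}+f(F_eq')\big).
\]

Two edges are \emph{consecutive} if one ends at the point $\xi$ where the other starts. Their tubes can meet only where $|t-t_\xi|<\rho$. There both tubes give
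\begin{equation}\label{eq:glue}
b=0,\qquad V=U(x),\qquad Z=X_{\xi,2}+f(x),\qquad\text{where } x=(X'-X'_\xi)/\rho .
\end{equation}
For distinct nonconsecutive edges $e,\tilde e$ with slopes $u,\tilde u$, define $\sep(e,\tilde e)$ to be $|u_1-\tilde u_1|$ if they have the same start, $|u_2-\tilde u_2|$ if they have the same end, and the distance between the two segments otherwise. Since $d\ge3$, all these numbers are positive a.s.

\begin{lemma}\label{lem:disjoint}
For small $\rho$, the tubes of $e$ and $\tilde e$ are disjoint if $\sep(e,\tilde e)>\sqrt\rho$.
\end{lemma}

\begin{proof}
This is clear if there is no common endpoint. Suppose the start is common. For $s\le0.2$, the first coordinate of $\Psi_e$ is $X_{\xi,1}+(\varphi(s)+\rho)u_1+\rho^2q_1$, and $\varphi\ge0$. So the two time slices are at least $\rho^{3/2}-10\rho^2>0$ apart. For $s\ge0.2$ they are at least $0.2\sqrt\rho-C\rho>0$ apart. A common end is treated in the same way, using the second coordinate and $\tau-s$.
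\end{proof}

\subsection{The metric}
Take $\kappa_1,\kappa_2\in C_c^\infty(\Ww;[0,1])$ with $\kappa_1=1$ on $\Ww_0$ and $\kappa_2=1$ on the support of $\kappa_1$. Write $\kappa_i(e)=\kappa_i(\eta-\xi)$. In each of the three cases, $\sep$ is a Lipschitz function of the differences of the endpoints. By mollification, there is a smooth function $\pi(e,\tilde e)\in[0,1]$ of these differences, with bounded derivatives, equal to $1$ if $\sep\le\sqrt\rho$ and to $0$ if $\sep\ge2\sqrt\rho$. Put $\pi=0$ for consecutive edges, and
\[
h_e=\kappa_1(e)\prod_{\tilde e\ne e}\big(1-\kappa_2(\tilde e)\,\pi(e,\tilde e)\big).
\]
Call $e$ \emph{active} if $h_e>0$. By Lemma~\ref{lem:disjoint}, the tubes of two active edges meet only where one is ending and the other is starting at a common vertex. So each point lies in at most two active tubes. By \eqref{eq:glue}, the fields $b,V,Z$ are well defined on the union $\Oo$ of the active tubes, and the $g^e$ glue to a metric $g^{\Oo}$ there.

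Let $\chi_e\in[0,1]$ equal $1$ on the core of $e$ and have compact support in its tube. We take it to be a product of fixed smooth functions of $(t-t_\xi)/\rho$, $(t_\eta-t)/\rho$ and $q$. Set
\[
\chi=1-\prod_e(1-h_e\chi_e),\qquad g=\chi\,g^{\Oo}+4(1-\chi)I .
\]
The tube data depend smoothly on $\eta-\xi$ and $\Gamma(a)$, which range over relatively compact sets. Since the overlap is bounded, $g$ is uniformly elliptic and its derivatives up to order $k$ are bounded. It is local, and $h_e$ depends only on the points within a distance of $\xi$ that is bounded independently of $\lambda$ and $\rho$. Also $g\ge dt^2$, so $\Lambda(1,u)\ge1$.

To prove (i), note that
\[
g-4I=\sum_eh_e\chi_e\,(g^e-4I)-\sum_{e,\tilde e}h_e\chi_e\,h_{\tilde e}\chi_{\tilde e}\,(g^e-4I),
\]
where the second sum is over pairs in which $\tilde e$ starts at the end of $e$. For $n$ points there are at most $n^3$ terms, and each $h_e$ is a product of at most $n^2$ smooth factors with values in $[0,1]$ and bounded derivatives. If $U$ and $\Gamma$ are smooth, each term is smooth in the positions, and the polynomial bounds follow.

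\subsection{The upper bound}
Let $|\bar u|\le1$. For $n\ge0$ and $n+j$ even, let $Q_{n,j}$ be the ball of radius $1/20$ about $(n,\,n\bar u+je_1/2)$. If $\xi\in Q_{n,j}$ and $\eta\in Q_{n+1,j\pm1}$, then $\eta-\xi\in\Ww_0$. Call $(n,j)$ \emph{open} if $Q_{n,j}$ contains a point of every mark, and $h_e=1$ for every edge with $\xi\in Q_{n,j}$ and $\eta-\xi\in\Ww_0$.

The range of dependence of these events is bounded uniformly in $\lambda$, $\rho$ and $\bar u$. Their common probability does not depend on $\bar u$. It is as close to $1$ as we wish if $\lambda$ is large and then $\rho$ is small, because $\sep>0$ a.s. By \cite{LSS}, a finitely dependent site field of density close enough to $1$ dominates an i.i.d.\ field of any prescribed density less than $1$. We can therefore fix $\lambda$ and $\rho$ so that, with positive probability, there is an infinite oriented open path from $(0,0)$.

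Suppose that the machine runs at speed $\bar u_2$. Choose Poisson points $\xi_0,\xi_1,\dots$ successively in the balls of such a path. Put $a_n=X_{\xi_n,2}-X_{\xi_{n-1},2}$, and take $\xi_n$ to have the mark $\sigma_n$ prescribed by the rule. Then $|a_1+\dots+a_n-n\bar u_2|\le1$, so the states $x_n$ lie in $[-4,4]^{d-3}\cap\{U=0\}$.

Let $u^n$ be the slope of the edge $e^n=(\xi_{n-1},\xi_n)$. Define $q^n=(q^n_1,q^n_2,x_{n-1})$ by
\[
q_1^n=\sum_{i\ge0}\rho^iu_1^{n+1+i},\qquad q_2^1=0,\qquad q_2^{n+1}=-u_2^n+\rho q_2^n .
\]
Then $q^n\in[-4,4]^{d-1}$ and $\Psi_{e^n}(t_{\xi_n},q^n)=\Psi_{e^{n+1}}(t_{\xi_n},q^{n+1})$. Thus the curves $t\mapsto(t,\Psi_{e^n}(t,q^n))$ join into one curve inside the cores. Along it $\chi=1$, $V=0$ and $dX=b\,dt$, so its length equals the increment of $t$. Taking a limit point of $X_{\xi_n}/n$, we find that the set $\{u:\Lambda(1,u)=1\}$ meets $\bar u+[-\frac12,\frac12]e_1$. This set is deterministic and convex. Taking $\bar u=u\pm e_1/2$ proves (ii).

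\subsection{The lower bound}
Constants may now depend on $\rho$. The operator $D=\partial_t+b\cdot\nabla_X$ differentiates in $t$ at fixed $q$. Hence
\[
DZ=\alpha_1'(s)\big(a+f(F_eq')-f(q')\big).
\]
We have $\alpha_2=0$ wherever $\alpha_1'\ne0$, and $\alpha_2\le\alpha_1\le\alpha_0$. So \eqref{eq:level} gives, on $\Oo$,
\[
-C\le DZ\le CV,\qquad|\nabla_XZ|^2\le C(V+\mu),\qquad 0\le V\le C .
\]
Now $d(t+\eps Z)=(1+\eps DZ)\,dt+\eps\nabla_XZ\cdot(dX-b\,dt)$. For small $\eps>0$, the squared $g^{\Oo}$-norm of this form is
\begin{equation}\label{eq:calib}
\frac{(1+\eps DZ)^2}{1+V}+\eps^2|\nabla_XZ|^2\le\frac{1+V/2}{1+V}+C\eps^2(V+\mu)\le1+C\mu\eps^2 .
\end{equation}

Let $\tilde\chi_e$ be a cutoff of the same kind as $\chi_e$, equal to $1$ near the support of $\chi_e$. Put $\tilde\chi=1-\prod(1-\tilde\chi_e)$, the product being over active edges, and $\tilde Z=\tilde\chi Z+(1-\tilde\chi)X_2$. Since $|Z-X_2|\le C$ on $\Oo$, the function $\tilde Z$ is $C^1$ on $\R^d$, with $|\tilde Z-X_2|\le C$ and $|\nabla\tilde Z|\le C$. It equals $Z$ on the open set $\{\chi>0\}$.

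For small $\eps$, the form $\ell=d(t+\eps\tilde Z)$ satisfies $\ell^2\le4I$. Combining this with \eqref{eq:calib}, we get $\ell^2\le(1+C\mu\eps^2)\,g$ everywhere. Integrating $\ell$ along a path from $0$ to $(T,Tu)$ gives (iii). Proposition~\ref{prop:network} is proved. \qed

\section{Proof of Theorem~\ref{thm:corner}}\label{sec:corner}

By Proposition~\ref{prop:network}, it is enough to construct a machine of class $C^k$ that runs at speed $0$ and has a level function with defect $0$. Put $m=k+1$. The state is $(r,x)\in\R\times\R^m$. Since $d-3\ge m+1$, we can leave any further coordinates idle.

The register $x$ stores the number $-(a_1+\dots+a_n)$. Each input is added digit by digit without carrying, which is a translation of $x$. Deeper digits have more spare room and need a carry less often. This allows the carries to be made one at a time by finitely many smooth maps, with the stack $r$ selecting the digit.

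\subsection{Digits}
Let $J$ be a large integer. Extend the basis $\be_1,\dots,\be_m$ of $\R^m$ periodically by $\be_{j+m}=\be_j$. Put
\[
\eps_j=2^{-2j^3},\quad \delta_j=4\Big(\frac{\eps_j}{\eps_{J-1}}\Big)^{k+1/2},\quad
B_j=\frac{\delta_{j-1}}{\delta_j},\quad \eta_j=\frac{B_{j+m}\,\eps_{j+m}}{\eps_j},\quad M_j=2^{2j^2}.
\]
Then $B_j=2^{(2m-1)(3j^2-3j+1)}$ is an integer, and $\eta_j=2^{-3j^2+O(j)}$. Neither depends on $J$. The numbers $\nu_j=\delta_j/\eps_j$ decrease to $0$. We fix $J$ so large that $\nu_J\ge1$, $\sum_{j\ge J}\delta_j\le1$, and for all $j\ge J-m$,
\begin{equation}\label{eq:large}
2M_{j+m}\eta_j\le\tfrac1{100},\qquad 3(2j+4)^j\le M_j\le B_{j+m-1}.
\end{equation}

Call an integer sequence $z=(z_l)_{l\ge J}$ \emph{admissible} if $|z_l|\le2M_lB_l$. By \eqref{eq:large}, this implies $|z_l|\eps_l\le\eps_{l-m}/100$. Its position and its value are
\[
\pos(z)=\sum_lz_l\eps_l\be_l\in\R^m,\qquad\val(z)=\sum_lz_l\delta_l\in\R .
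\]
For $j>J-m$, let $\phi_j(x)=\langle x,\be_j\rangle/\eps_j$. Then $\phi_j(\pos(z))$ is the sum of $z_l\eps_l/\eps_j$ over $l\equiv j\pmod m$. We split it as $I_j(z)+\vartheta_j(z)$, where $I_j$ collects the terms with $l\le j$. Thus $I_j(z)$ is an integer, equal to $0$ if $j<J$, and
\begin{equation}\label{eq:theta}
|\vartheta_j(z)|\le\frac1{50},\qquad\Big|\vartheta_j(z)-\frac{z_{j+m}}{B_{j+m}}\,\eta_j\Big|\le\frac{\eps_{j+m}}{\eps_j}\le\eta_j .
\end{equation}

Take a smooth nondecreasing $S$ with $S(s+1)=S(s)+1$ and $S=0$ on $[-\frac14,\frac14]$. Take a smooth $1$-periodic $\chi$ with values in $[0,1]$, equal to $0$ if $\dist(s,\Z)\le\frac1{16}$ and to $1$ if $\dist(s,\Z)\ge\frac18$. With $w_j=\eps_j(\nu_j-\nu_{j+m})\in(0,\delta_j)$, define
\[
f(x)=\sum_{j\ge J}w_jS(\phi_j(x)),\qquad U_0(x)=\sum_{j\ge J}w_j\chi(\phi_j(x)).
\]
Since $\sum_jw_j\eps_j^{-k}<\infty$, both functions are $C^k$, and $f$ is Lipschitz.

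\begin{lemma}\label{lem:f}
We have $|\nabla f|^2\le CU_0$. For all $x$ and all admissible $z$,
\[
|f(x+\pos(z))-f(x)-\val(z)|\le U_0(x).
\]
\end{lemma}

\begin{proof}
Since $S'\le C\chi$, the Cauchy--Schwarz inequality gives $|\nabla f|^2\le C\big(\sum_jw_j\eps_j^{-2}\big)U_0$. The sum is finite because $k\ge2$. Next, by telescoping,
\[
\sum_{j\ge J}w_jI_j(z)=\sum_lz_l\eps_l\sum_{n\ge0}(\nu_{l+nm}-\nu_{l+(n+1)m})=\val(z).
\]
The difference to be estimated therefore equals
\[
\sum_{j\ge J}w_j\big[S(\phi_j(x)+\vartheta_j(z))-S(\phi_j(x))\big].
\]
By \eqref{eq:theta}, each bracket has modulus at most $1$, and it vanishes if $\dist(\phi_j(x),\Z)\le\frac18$.
\end{proof}

\subsection{The machine and its level function}
For $|a|\le4=\delta_{J-1}$, expansion in the mixed base $(B_l)$ gives a Borel choice of $z(a)$ with $|z_l(a)|\le B_l$ and $\val(z(a))=-a$. Put $\Gamma(a)=(0,\pos(z(a)))$.

For $j>J-m$, the \emph{$j$-carry} $z^j$ is the sequence whose only nonzero entries are
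\[
z^j_{j+m}=M_jB_{j+m},\qquad z^j_{j+m-1}=-M_j .
\]
Then $\val(z^j)=0$, the sequences $z^j$ and $z(a)\pm z^j$ are admissible, and $|\pos(z^j)|\le\eps_{j-1}$.

Take $\zeta\in C_c^\infty((\frac12,\frac43);[0,1])$ equal to $1$ on $[\frac23,1]$. The functions $\zeta_j(r)=\zeta(3^jr)$ have disjoint supports. Put
\[
R(r)=\sum_{j>J-m}\zeta_j(r)\pos(z^j),\qquad U_1(r)=\sum_{j>J-m}\zeta_j(r)(1-\zeta_j(r))\,|\pos(z^j)| .
\]
These functions are $C^\infty$, because $\eps_j$ decays faster than any exponential. Let $U(r,x)=U_0(x)+U_1(r)$. The six maps $F_\sigma$ are $P_0$, $P_1$, $P_0^{-1}$, $P_1^{-1}$, $K_+$ and $K_-$, where
\[
P_i(r,x)=\Big(\frac{r+2i}3,\,x\Big),\qquad K_\pm(r,x)=(r,\,x\pm R(r)).
\]
Their convex combinations with the identity are diffeomorphisms, so we have defined a machine of class $C^k$.

The vector $R(r)$ is within $2U_1(r)$ of $0$ or of some $\pos(z^j)$. Hence $F_{\sigma,a}$ moves $x$ by a vector within $2U_1(r)$ of $\pos(z)$, for some admissible $z$ with $\val(z)=-a$. Lemma~\ref{lem:f} and the Lipschitz continuity of $f$ now give \eqref{eq:level} with $\mu=0$.

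\subsection{The machine runs at speed $0$}
For $j>J-m$, consider the following word of $2j+3$ instructions, executed from left to right:
\begin{equation}\label{eq:word}
P_1,\ \underbrace{P_0,\dots,P_0}_{j},\ K,\ \underbrace{P_0^{-1},\dots,P_0^{-1}}_{j},\ P_1^{-1}.
\end{equation}
Here $K$ stands for $K_+$ or $K_-$. Suppose that $r$ starts in the middle-thirds Cantor set, on which $U_1=0$. Then $r$ stays in this set and returns to its initial value. The instruction $K$ is executed at $r\in3^{-j}[\frac23,1]$, so it adds $\pm\pos(z^j)$ to $x$.

We nest these words. Let $W_{J-m}$ be empty. Obtain $W_j$ from \eqref{eq:word} by inserting $W_{j-1}$ before each letter and after the last one. By induction, $W_j$ restores $r$, so the inserted words do not disturb the outer one. The numbers $T_j=|W_j|+1$ satisfy $T_j=(2j+4)T_{j-1}$, and so $3T_j\le M_j$ by \eqref{eq:large}.

Each $W_j$ is a prefix of $W_{j+1}$. Our rule is to follow the limiting infinite word. For each $j$, this word consists of copies of $W_j$ separated by single letters. So a $j$-carry occurs once in every $T_j$ steps. The signs will be chosen below.

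At step $n$, the register moves by $\pos(z)$, where $z$ is $z(a_n)$ or $z(a_n)\pm z^i$ for some $i$. Let $\Theta_j(n)$ be the sum of the numbers $\vartheta_j(z)$ over the first $n$ steps. Then
\begin{equation}\label{eq:phase}
\phi_j(x_n)\equiv\Theta_j(n)\pmod1,\qquad\text{with equality if }J-m<j<J.
\end{equation}
Apart from the contribution of a $j$-carry, $|z_{j+m}|\le B_{j+m}+M_{j+1}\le2B_{j+m}$. By \eqref{eq:theta}, each step changes $\Theta_j$ by at most $3\eta_j$, plus a term $\pm M_j\eta_j$ at a $j$-carry. We give this term the sign opposite to that of the current value of $\Theta_j$.

If $|\Theta_j|\le2M_j\eta_j$, this term brings $|\Theta_j|$ to at most $M_j\eta_j$. The remaining changes before the next $j$-carry total at most $3T_j\eta_j\le M_j\eta_j$. By induction,
\[
|\Theta_j(n)|\le2M_j\eta_j\le\tfrac1{100}\qquad\text{for all $n$ and all }j>J-m .
\]
By \eqref{eq:phase}, $U_0(x_n)=0$ for all $n$.

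It remains to bound $x_n$. For $J-m<j<J$, \eqref{eq:phase} gives $|\langle x_n,\be_j\rangle|\le\eps_j$. This covers every coordinate except the one along $\be_J$. Lemma~\ref{lem:f} gives $f(x_n)=-(a_1+\dots+a_n)\in[-1,1]$. Since $|S(s)-s|\le1$, telescoping shows that
\[
\Big|f(x)-\sum_{j=J}^{J+m-1}\nu_j\langle x,\be_j\rangle\Big|\le\sum_{j\ge J}w_j\le1 .
\]
As $\nu_j$ decreases and $\nu_J\ge1$, we get $|\langle x_n,\be_J\rangle|\le2+\sum_{J-m<j<J}\eps_j\le4$. So the machine runs at speed $0$, and Theorem~\ref{thm:corner} follows. \qed

\section{Proof of Theorem~\ref{thm:smooth} for \texorpdfstring{$d=2$}{d=2}}\label{sec:plane}

Let $\beta(t,x)=\beta_1(t)\beta_2(x)$ be a nonzero function in $C_c^\infty((0,1)\times(-1,1))$, with $\beta_1\ge0$, $\beta_2$ odd and $|\beta|\le1$. Let $\Theta\in C_c^\infty(\R;[-2,2])$ be odd and equal to the identity on $[-1,1]$. For a Poisson process $\{(t_i,x_i)\}$ of small intensity $\lambda$, put
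\[
b^h(t,x)=\Theta\Big(\sum_i\beta\big(t-t_i,\ x-x_i+h(t-t_i)\big)\Big),\qquad b=b^0 .
\]
The metric $g=dt^2+(dx-b\,dt)^2$ is smoothly local, and $\Lambda(1,h)\ge1$. Note that $b^h(t,x)$ is the drift at $(t,x+ht)$ in the sheared environment $\{(t_i,x_i+ht_i)\}$. We will show that trajectories of $b$ contract, and can therefore follow a shear at little cost.

\subsection{Contraction}
Let $\dot X_t=b(t,X_t)$, $X_0=0$. By reflection symmetry, $\E X_t=0$. Put
\[
J_{r,t}=\exp\int_r^t\partial_xb(s,X_s)\,ds .
\]
The process $X_t$ is continuous and determined by the points with $t_i\le t$. So the points $(t_i,x_i-X_{t_i})$, $t_i>0$, have the deterministic compensator $\lambda\,dt\,dx$. Hence they again form a Poisson process, see \cite[Section II.4]{JS}.

Call a point \emph{near} if $|x_i-X_{t_i}|\le5$. For $t\ge1$, let $n_t$ be the number of near points with $t-1<t_i<t$. Only these points affect $b^h(t,x)$ when $|h|\le1$ and $|x-X_t|\le1$. In particular, $|\partial_xb(t,X_t)|\le Cn_t$.

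Let $\varphi$ be the time-one map of $\dot y=\beta(t,y)$. It is the identity off $(-1,1)$, but not everywhere. Hence $\int\log\varphi'<\int(\varphi'-1)=0$. If a near point has no other near point within time $1$ of it, put $\ell_i=\log\varphi'(X_{t_i}-x_i)$, which equals $\log J_{t_i,t_i+1}$. For other near points, put $\ell_i=C$. For $r\ge2$,
\[
\log J_{r,r+L}\le\sum_{r<t_i<r+L}\ell_i+C(n_r+n_{r+L}),
\]
where the sum is over near points. The law of the right side does not depend on $r$. The mean of the sum per unit time is
\[
\lambda e^{-20\lambda}\int\log\varphi'+10C\lambda(1-e^{-20\lambda}).
\]
We fix $\lambda$ so small that this is negative. By the ergodic theorem, $J_{r,r+L}\to0$ in probability as $L\to\infty$, uniformly in $r\ge2$.

\subsection{Following the shear}
Put $p_t=\partial_hb^h(t,X_t)|_{h=0}-1$, so that $|p_t|\le C(1+n_t)$. Given $\eps>0$, choose $L$ and then $M$ so that the events
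\[
G_r=\Big\{J_{r,r+L}\le\eps,\ \sup_{r\le t\le r+L}n_t\le M\Big\},\qquad r\ge2,
\]
have probability at least $1-\eps^4$. Let $G_r=\emptyset$ for $r<2$, and define
\[
y_t=\int_{t-L}^tJ_{r,t}\,p_r\one_{G_r}\,dr .
\]
Then $|y_t|\le C_\eps$, and for a.e.\ $t\ge2$,
\[
\Delta_t:=\dot y_t-\partial_xb(t,X_t)\,y_t-p_t=-p_t\one_{G_t^c}-J_{t-L,t}\,p_{t-L}\one_{G_{t-L}} .
\]
By the Cauchy--Schwarz inequality, $\E\Delta_t^2\le C\eps^2$.

For small $h$, consider the path $t\mapsto(t,\,X_t+hy_t+ht)$, $2\le t\le T$, in the sheared environment. By Taylor's formula, its velocity differs from the drift by
\[
b(t,X_t)+h\dot y_t+h-b^h(t,X_t+hy_t)=h\Delta_t+O\big(C_\eps h^2(1+n_t)^2\big).
\]
So its expected length is at most $T(1+C\eps^2h^2+C_\eps h^4)$. We now use Jensen's inequality and the bounded, locally uniform convergence in \eqref{eq:shape}:
\[
\Lambda(1,h)\le\limsup_{T\to\infty}\E\Lambda(1,\,h+X_T/T)\le1+C\eps^2h^2+C_\eps h^4 .
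\]
Since $\eps$ is arbitrary, part (a) follows. \qed

\section{Proof of Theorem~\ref{thm:broken}}\label{sec:proof-broken}

Use the shears of Section~\ref{sec:exI}, acting on paths and on the Poisson points. It is shown in \cite[Section 10]{BD} that (A1)--(A5) and (B1) hold, that $\Lambda$ is a norm, and that the steps of minimizers are bounded by a deterministic number $r$. We check (B2$'$) with $\delta=1$.

Let $y_i$ be the steps of the minimizer $\Xi_{v\to w}\psi_w^T$. The indicator terms in $B(w,\gamma)$ do not depend on $w$. So the bracket in (B2$'$) equals
\[
\sum_i\Big[L\Big(y_i+\frac{\langle v,y_i\rangle}{|v|^2}h\Big)+L\Big(y_i-\frac{\langle v,y_i\rangle}{|v|^2}h\Big)-2L(y_i)\Big]\le C|h|^2\sum_i|y_i|^2 .
\]
For $|y|\le r$ we have $|y|^2\le CL(y)$, so the last sum is at most $C\Bmin^T(w)$. Thus (B2$'$) holds with $M=C\sup_{H(1)}\Lambda$, and Theorem~\ref{thm:general} applies. \qed

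\end{document}
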